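# The coincidence problem for dimensions of topological groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an explicit precompact abelian group with a countable network for which dim = 1 and ind = Ind = ∞. This answers a problem of Arhangel'skii in the negative. More generally, for all $1\le m\le n\le\infty$ there is a precompact abelian group with a countable network, dim = $m$ and ind = Ind = $n$. In the opposite direction, we prove that dim = ind = Ind for every σ-compact topological group. This answers a question of Shakhmatov and extends Pasynkov's theorem on locally compact groups. All results are proved in ZFC.

## 1. Introduction

All spaces are Tychonoff. A space is *cosmic* if it has a countable network, or equivalently, if it is a continuous image of a separable metric space.

Pasynkov [14] proved that the three classical dimension functions agree on every locally compact group. Much of the theory of connectedness and dimension passes from locally compact groups to their $G_\delta$-dense subgroups, the locally pseudocompact groups; see Tkachenko [17] and Comfort and Lukács [5]. For general locally precompact groups the completion no longer controls these properties [5, §4], and one must first ask when the dimension functions agree. The problem list of Dikranjan and Shakhmatov [7] opens with the following two questions.

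**Problem 1 (Arhangel'skii).** Is $\dim G=\operatorname{ind}G=\operatorname{Ind}G$ for every cosmic topological group $G$?

**Problem 2 (Shakhmatov).** Is $\dim G=\operatorname{ind}G=\operatorname{Ind}G$ for every σ-compact topological group $G$?

Problem 1 is more than fifty years old [12]. It is one of the classical problems singled out by Arhangel'skii and van Mill [3], and it is listed as open in [13].

### Previous results

- Shakhmatov constructed a precompact Lindelöf Σ-group with dim = 1 and ind = Ind = ∞; see [16] and [7, §1]. The class of Lindelöf Σ-groups contains both classes above.
- Arhangel'skii [2] also posed the coincidence problem for cosmic *spaces*. Counterexamples were given by Delistathis and Watson [6] under the Continuum Hypothesis and by Dow and Hart [8] under a form of Martin's Axiom. Charalambous [4] gave one in ZFC, with dim = 1 and ind = 2.
- Leibo proved coincidence for cosmic spaces that are first countable [12] or stratifiable [13].

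### New results

Let $\mathbb T=\mathbb R/\mathbb Z$, and let $|t|$ be the distance from $t\in\mathbb T$ to $0$. Let $C=2^\omega$ be the Cantor space of branches of the binary tree $2^{<\omega}$. For a node $s$ of length $k$, let $Z_s$ be the subgroup of $\mathbb T$ of order $8^k$. Put
$$
G=\Big\{x\in\prod_{s\in2^{<\omega}}Z_s:\ \|x\|:=\sum_s|x_s|^{1/2}<\infty\Big\},
\qquad
\chi_b(x)=\sum_{k=0}^\infty x_{b|k}\quad(b\in C).
$$
Give $G$ the weakest topology in which all the coordinates $x\mapsto x_s$ and all the characters $\chi_b$ are continuous. From now on $G$ denotes this group.

**Theorem A.** *The group $G$ is precompact, abelian and cosmic, and*
$$\dim G=1,\qquad \operatorname{ind}G=\operatorname{Ind}G=\infty .$$

**Theorem B.** *For all $1\le m\le n\le\infty$ there is a precompact abelian cosmic group $H$ with $\dim H=m$ and $\operatorname{ind}H=\operatorname{Ind}H=n$.*

Every cosmic space satisfies dim ≤ ind = Ind, and if one of the three is zero then all are. Theorem B therefore determines all possible values of the three dimensions, for cosmic spaces as well as for cosmic groups. To my knowledge it is new even for spaces.

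**Theorem C.** *If a topological group $\Gamma$ is σ-compact, or more generally has a σ-compact neighbourhood of the identity, then $\dim\Gamma=\operatorname{ind}\Gamma=\operatorname{Ind}\Gamma$.*

The group $G$ is a relative of Erdős's space [10]. The idea behind Theorem A is that a finite open cover involves only countably many characters, all known in advance. The exponent $1/2$ then allows a refinement of multiplicity two. In the definition of Ind, however, partitions are chosen one after another, and after each choice a fresh character is available. Points on successive partitions can then be found by one-dimensional bisection. This mirrors the gap between the costs of bisection and of finding Brouwer fixed points [11].

Section 2 collects preliminaries. Sections 3 and 4 prove Theorem A, and Section 5 proves Theorem B. Section 6 proves Theorem C and depends only on Section 2.

## 2. Preliminaries

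We use the following standard facts, for which see [9, Chapters 2–4].

**(D1)** If $X$ is Lindelöf, then $\dim X\le\operatorname{ind}X\le\operatorname{Ind}X$, and $\dim X=0$ implies $\operatorname{Ind}X=0$.

**(D2)** Cosmic spaces are hereditarily Lindelöf, hence perfectly and hereditarily normal. On cosmic spaces ind = Ind. All three dimensions are monotone with respect to arbitrary subspaces of a cosmic space, and they satisfy the countable closed sum theorem there.

**(D3)** In normal spaces dim is monotone on closed subspaces and satisfies the countable closed sum theorem. A normal space has dim ≤ $n$ if every finite open cover has a closed shrinking in which each point lies in at most $n+1$ sets.

**(D4)** Let $X$ be normal with $\dim X<k$, and let $(A_i,B_i)$, $1\le i\le k$, be pairs of disjoint closed sets. Then there is a continuous $g:X\to\mathbb R^k\setminus\{0\}$ with $g_i<0$ on $A_i$ and $g_i>0$ on $B_i$. This is a form of the theorem on extending maps into spheres.

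**(D5)** If $X$ is Lindelöf, then $\dim(X\times\mathbb T^k)\le\dim X+k$.

**(D6)** (Pasynkov's factorization theorem.) A continuous map from a normal space $X$ to a metrizable space factors continuously through a metrizable space $Z$ with $\dim Z\le\dim X$. For metrizable spaces, dim = Ind (Katětov–Morita).

**(D7)** If a compact space $K$ maps continuously into a metrizable space $Z$ with totally disconnected fibres, then $\dim K\le\dim Z$.

A *continuum* is a compact connected space, not necessarily metrizable. The next two lemmas are versions of classical facts.

**Lemma 2.1.** *Let $X$ be hereditarily normal, let $Y\subseteq X$, and let $O_0,O_1$ be open subsets of $X$ with disjoint closures. Let $V_0,V_1$ be disjoint relatively open subsets of $Y$ with $V_i\supseteq Y\cap\overline{O_i}$. Then $V_0\cup O_0$ and $V_1\cup O_1$ have disjoint open neighbourhoods in $X$.*

*Proof.* The two sets are disjoint, so the open set $O_1$ misses the closure of $V_0\cup O_0$. The set $V_1$ misses $\overline{V_0}$ because it is open in $Y$. It misses $\overline{O_0}$ because $Y\cap\overline{O_0}\subseteq V_0$. By symmetry the two sets are separated, and hereditary normality applies. ∎

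**Lemma 2.2.** *Let $A_1,B_1$ be subsets of a space $X_1$ such that no clopen set contains $A_1$ and misses $B_1$. For $2\le i\le k$, let $A_i,B_i$ be nonempty subsets of a continuum $X_i$. Let $g:X_1\times\dots\times X_k\to\mathbb R^k$ be continuous, with $g_i(x)<0$ when $x_i\in A_i$ and $g_i(x)>0$ when $x_i\in B_i$. Then $g$ has a zero.*

*Proof.* We may assume that $A_i$ and $B_i$ are singletons for $i\ge2$. Suppose that $g$ has no zero. Let $\Omega$ be the set of continuous maps $X_2\times\dots\times X_k\to\mathbb R^k\setminus\{0\}$ that satisfy the sign conditions for $i\ge2$. It is an open subset of a Banach space, so its path components are clopen in $\Omega$.

The map $x\mapsto g(x,\cdot)$ from $X_1$ to $\Omega$ is continuous. By the hypothesis on $X_1$, some path component of $\Omega$ meets the images of both $A_1$ and $B_1$. A path between these images gives a zero-free map with the same sign conditions, with $(X_1,A_1,B_1)$ replaced by $([0,1],\{0\},\{1\})$.

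All factors are now continua, and we repeat the argument with each of the other factors. This yields a zero-free map $[0,1]^k\to\mathbb R^k$ that contradicts the Poincaré–Miranda theorem. ∎

## 3. The covering dimension of $G$

### Basic properties

The group $G$ embeds in a power of $\mathbb T$, so it is a precompact Hausdorff abelian group.

The formula $\|x-y\|$ defines a complete invariant metric on $G$, in which the countable set of finitely supported elements is dense. We call its topology the *norm topology*, and "dist" always refers to this metric. Topological terms without the qualifier "norm" refer to the precompact topology, unless another topology is specified.

Since $\sum_s|x_s|\le\|x\|^2$, we have
$$
|x_s|\le\|x\|^2,\qquad|\chi_b(x)|\le\|x\|^2. \tag{1}
$$
Thus the norm topology is finer than the topology of $G$, and so $G$ is cosmic. For fixed $x$, the series defining $\chi_b(x)$ converges uniformly in $b$. Hence $b\mapsto\chi_b(x)$ is continuous on $C$.

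For $S\subseteq C$, let $\tau_S$ be the topology generated by all the coordinates and by the $\chi_b$ with $b\in S$. It is metrizable when $S$ is countable. Since $G$ is hereditarily Lindelöf, *every open subset of $G$ is $\tau_S$-open for some countable $S$.*

Let $D\subseteq\mathbb T$ be the group of dyadic rationals modulo 1. For $q\in Z_s$, write $qe_s$ for the element of $G$ with value $q$ at $s$ and $0$ elsewhere. If $q\in D$ and $b\in C$, then $qe_{b|k}$ is defined for all large $k$. Distinct branches share only finitely many nodes, so
$$
\|qe_{b|k}\|=|q|^{1/2},\qquad \chi_b(qe_{b|k})=q,\qquad qe_{b|k}\xrightarrow[k\to\infty]{}0\ \text{ in }\tau_S\ \text{ if } b\notin S. \tag{2}
$$

**Proposition 3.1.** $\dim G\le1$.

*Proof.* For each $R>0$ the set $X=\{x\in G:\|x\|\le R\}$ is closed. By (D3) it suffices to prove $\dim X\le1$.

Let $\mathcal U$ be a finite open cover of $X$. Its members are relatively $\tau_S$-open for some countable $S$. List the coordinates and the characters $\chi_b$, $b\in S$, as $\psi_0,\psi_1,\dots$, and put
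$$d(x,y)=\sup_j2^{-j}|\psi_j(x-y)|.$$
This metric generates $\tau_S$, and $d(x,y)\le\|x-y\|^2$ by (1). In the rest of the proof all topological notions, and the open balls $B(a,r)$, refer to $(X,d)$. We construct a closed shrinking of $\mathcal U$ in which each point lies in at most two sets. Its members are then closed in $G$ as well.

*Step 1: few approximations at each scale.* Enumerate the nodes of the tree. For $x\in X$ and $k\ge0$, let $x^k\in X$ agree with $x$ on the first $k$ nodes and vanish elsewhere. For each $m\ge1$ choose $\eta_m>0$ so small that $\delta_m=\eta_m^2$ satisfies
$$
4\delta_m(1+R/\eta_m)\le2^{-m-1}. \tag{3}
$$
Call $k$ *$m$-marked for $x$* if $k=0$ or
$$\lfloor\|x^k\|/\eta_m\rfloor>\lfloor\|x^{k-1}\|/\eta_m\rfloor .$$
At most $1+R/\eta_m$ integers are $m$-marked for $x$. If $k$ is the last of them, then $\|x-x^k\|=\|x\|-\|x^k\|\le\eta_m$, and so
$$
d(x,x^k)\le\delta_m. \tag{4}
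$$

*Step 2: a sequence of open sets attached to each point.* Enumerate the pairs $(m,k)$ with $m\ge1$ and $k\ge0$, without repetition, as $(m_i,k_i)$, $i\ge1$. Fix $x\in X$ and write $a_i=x^{k_i}$. Call $i$ *active* if $k_i$ is $m_i$-marked for $x$ and the closed ball of radius $2^{-m_i}$ about $a_i$ lies in a member of $\mathcal U$.

Put $B_i=B(a_i,2\delta_{m_i})$. For an active $i$, form the graph on the active indices $j\le i$ in which $j$ and $j'$ are adjacent when $B_j\cap B_{j'}\ne\emptyset$. Let $J_i$ be the component of $i$ in this graph, and define
$$
P_i(x)=\bigcup_{j\in J_i}B\big(a_j,(2-2^{-i})\delta_{m_j}\big).
$$
For an inactive $i$, put $P_i(x)=\emptyset$. These open sets have four properties.

(a) *For each $i$, the assignment $x\mapsto P_i(x)$ is locally constant.* It depends on only finitely many coordinates of $x$, each of which takes finitely many values.

(b) *The closure of $P_i(x)$ lies in a member of $\mathcal U$.* Let $i$ be active, and choose $j_0\in J_i$ with $m=m_{j_0}$ minimal. The closure lies in $\bigcup_{j\in J_i}B_j$. Since $J_i$ is connected, (3) shows that this union has diameter at most
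$$\sum_{j\in J_i}4\delta_{m_j}\le\sum_{l\ge m}4\delta_l(1+R/\eta_l)\le2^{-m}.$$
The union contains $a_{j_0}$, and $j_0$ is active, so (b) follows.

(c) *If $i<l$, then either $\overline{P_i(x)}\subseteq P_l(x)$ or $\overline{P_i(x)}\cap\overline{P_l(x)}=\emptyset$.* We may assume both indices are active. If $J_i\subseteq J_l$, the first alternative holds because $2-2^{-i}<2-2^{-l}$. Otherwise $J_i$ lies in a different component of the graph at stage $l$. Then no $B_j$ with $j\in J_i$ meets a $B_{j'}$ with $j'\in J_l$, and the second alternative holds.

(d) *For every $x$ there is an $i$ with $x\in P_i(x)$.* Choose $m$ so that the closed ball of radius $2^{1-m}$ about $x$ lies in a member of $\mathcal U$. Let $k$ be the last $m$-marked integer for $x$, and let $(m,k)=(m_i,k_i)$. By (4), $d(x,a_i)\le\delta_m\le2^{-m}$. So $i$ is active and $x\in P_i(x)$.

*Step 3: the shrinking.* Put
$$
E_i=\Big\{x\in X:\ x\in\overline{P_i(x)}\setminus\bigcup_{j<i}P_j(x)\Big\}.
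$$
These sets are closed by (a), and they cover $X$ by (d). The sets $\{x:x\in P_i(x)\}$ form an open cover of $X$, and the $i$-th one misses every $E_l$ with $l>i$. Hence the family $(E_i)$ is locally finite.

Suppose $x\in E_i\cap E_j$ with $i<j$. Then (c) gives $x\in P_j(x)$, so $x\notin E_l$ for all $l>j$. Thus no point lies in three of the $E_i$.

For each set $P$ of the form $P_i(x)$, use (b) to choose $U(P)\in\mathcal U$ containing $\overline P$. For $U\in\mathcal U$ put
$$F_U=\bigcup_i\{x\in E_i:U(P_i(x))=U\}.$$
By (a) and local finiteness, each $F_U$ is closed. Moreover $F_U\subseteq U$, the sets $F_U$ cover $X$, and each point lies in at most two of them. Now apply (D3). ∎

## 4. The inductive dimension of $G$

### Bisection

Fix $b\in C$ and disjoint open sets $U,V\subseteq G$. Choose a countable $S_1\subseteq C\setminus\{b\}$ such that $U$ and $V$ are $\tau_{S_1\cup\{b\}}$-open, and write $\sigma=\tau_{S_1}$.

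Let $\widetilde U$ be the union of all products $W\times I$, with $W\subseteq G$ σ-open and $I\subseteq\mathbb T$ open, such that $W\cap\chi_b^{-1}(I)\subseteq U$. Define $\widetilde V$ in the same way. These sets are open in $(G,\sigma)\times\mathbb T$, and
$$
x\in U\iff(x,\chi_b(x))\in\widetilde U,\qquad x\in V\iff(x,\chi_b(x))\in\widetilde V .
$$
Define the *gap function* $\gamma:G\to[0,\infty]$ by
$$
\gamma(x)=\inf\Big\{\max\big(|t-\chi_b(x)|,\,|t'-\chi_b(x)|\big):\ (x,t)\in\widetilde U,\ (x,t')\in\widetilde V\Big\}.
$$
Since $\widetilde U$ and $\widetilde V$ are open,
$$
\gamma\text{ is upper semicontinuous in }\tau_{S_1\cup\{b\}}. \tag{5}
$$
We also have
$$
\gamma(x)=0\ \Longrightarrow\ x\notin U\cup V. \tag{6}
$$
Indeed, if $\gamma(x)=0$, there are arbitrarily small $q\in D$ with $(x,\chi_b(x)+q)\in\widetilde U$. For each of them, (2) gives $x+qe_{b|k}\in U$ for large $k$. So $x\in\overline U$, and similarly $x\in\overline V$. As $U$ and $V$ are disjoint and open, (6) follows.

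**Lemma 4.1.** *Let $F\subseteq G$ be norm-closed, let $x\in F$, and let $\gamma(x)<\varepsilon<1/4$. Put $N=\{y\in F:\|y-x\|<8\sqrt\varepsilon\}$. Assume that:*

1. *$N\cap(U\cup V)$ is norm-dense in $N$;*
2. *$\operatorname{dist}(y+qe_{b|k},F)\to0$ as $k\to\infty$, for all $y\in N$ and all $q\in D$ with $|q|<2\varepsilon$.*

*Then there is $z\in N$ with $\gamma(z)=0$. Given a compact $K\subseteq C\setminus\{b\}$ and $\theta>0$, we can also require $|\chi_c(z-x)|<\theta$ for all $c\in K$.*

*Proof.* Put $\ell_j=2\varepsilon(2/3)^j$, so that $\sum_{j\ge0}\sqrt{\ell_j}<8\sqrt\varepsilon$. We construct points $x_j\in N$, σ-open sets $W_j\ni x_j$, closed arcs $I_j\subseteq\mathbb T$ of length $\ell_j$, and points $t_j,t_j'\in I_j$ such that:

- $\chi_b(x_j)\in I_j$, $\;W_j\times\{t_j\}\subseteq\widetilde U$ and $W_j\times\{t_j'\}\subseteq\widetilde V$;
- $I_{j+1}\subseteq I_j$, and the σ-closure of $W_{j+1}$ lies in $W_j$;
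- $\|x_{j+1}-x_j\|<\sqrt{\ell_j}$, and $|\chi_c(x_{j+1}-x_j)|<2^{-j-1}\theta$ for all $c\in K$.

Start with $x_0=x$ and with $I_0$ centred at $\chi_b(x)$. Suitable $t_0,t_0',W_0$ exist because $\gamma(x)<\varepsilon$.

Given stage $j$, choose $q\in D$ such that $\chi_b(x_j)+q$ lies in the open middle third of $I_j$. Then $|q|<\ell_j$. By assumption 2 there are $y_k\in F$ with
$$\|y_k-x_j-qe_{b|k}\|\to0.$$
For large $k$ we have $\|y_k-x_j\|<\sqrt{\ell_j}$, and hence $y_k\in N$. By assumption 1 we may therefore choose these $y_k$ in $U\cup V$.

By (1) and (2), $y_k\to x_j$ in σ and $\chi_b(y_k)\to\chi_b(x_j)+q$. For large $k$, no branch in $K$ passes through $b|k$. Thus $\chi_c(y_k-x_j)\to0$ uniformly for $c\in K$. Take $x_{j+1}=y_k$ with $k$ so large that the third requirement holds, $x_{j+1}\in W_j$, and $t=\chi_b(x_{j+1})$ lies in the middle third of $I_j$.

If $x_{j+1}\in U$, put $(t_{j+1},t'_{j+1})=(t,t_j')$. If $x_{j+1}\in V$, put $(t_{j+1},t'_{j+1})=(t_j,t)$. In either case
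$$(x_{j+1},t_{j+1})\in\widetilde U,\qquad(x_{j+1},t'_{j+1})\in\widetilde V,$$
so $W_{j+1}$ can be chosen by regularity of σ. The points $t_{j+1},t'_{j+1}$, one of which is $t$, lie together in the first two thirds or in the last two thirds of $I_j$. Let $I_{j+1}$ be that subarc. This completes the construction.

The sequence $(x_j)$ converges in norm to some $z\in N$, and $|\chi_c(z-x)|<\theta$ for $c\in K$. For every $j$ we have $z\in W_j$ and $\chi_b(z)\in I_j$. Hence $\gamma(z)\le\ell_j$ for every $j$. ∎

### A structure inherited by partitions

**Definition.** Let $B\subseteq C$ be finite. A norm-closed set $F\subseteq G$ is a *$B$-patch* if there are $a\in F$, $r>0$ and a countable $S\subseteq C$ such that every $x\in F$ with $\|x-a\|<r$ has the following two properties.

**(P1)** If $c\in C\setminus S$, $q\in D$ and $|q|^{1/2}<r$, then $\operatorname{dist}(x+qe_{c|k},F)\to0$ as $k\to\infty$.

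**(P2)** For every compact $K\subseteq C\setminus B$ there are $y,y'\in F$, arbitrarily close to $x$ in norm, with $\chi_c(y)\ne\chi_c(y')$ for all $c\in K$.

A $B$-patch is also a $B'$-patch for every finite $B'\supseteq B$. Property (P2) and the set $B$ are needed only for Theorem B.

The group $G$ is an $\emptyset$-patch. Property (P1) is trivial. For (P2), let $k\ge1$ and let $u_k$ have value $8^{-k}$ at every node of length $k$ and $0$ elsewhere. Then $\|u_k\|=2^{-k/2}$, and $\chi_c(u_k)=8^{-k}\ne0$ for all $c$. Take $y=x$ and $y'=x+u_k$.

**Proposition 4.2.** *Let $F$ be a $B$-patch. There are $b\in C$ and open sets $O_0,O_1\subseteq G$ with disjoint closures that have the following property. Whenever $U\supseteq O_0$ and $V\supseteq O_1$ are disjoint open subsets of $G$, the set $F\setminus(U\cup V)$ contains a $(B\cup\{b\})$-patch.*

*Proof.* Let $a,r,S$ witness that $F$ is a $B$-patch. We may assume $r\le1$. Put $\Omega=\{x\in F:\|x-a\|<r\}$.

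Choose $b\in C\setminus S$, and choose $\varepsilon_0>0$ with $8\sqrt{\varepsilon_0}<r/2$. Take two nonempty open arcs with disjoint closures, both within distance $\varepsilon_0$ of $\chi_b(a)$. Let $O_0,O_1$ be their preimages under $\chi_b$.

Given $U$ and $V$, define $S_1$ and $\gamma$ as above. Since $U\supseteq O_0$ and $V\supseteq O_1$, we have $\gamma(a)<\varepsilon_0$.

*Case 1: $\Omega\cap(U\cup V)$ is not norm-dense in $\Omega$.* Put $F'=F\setminus(U\cup V)$, a norm-closed set. There are $a'\in\Omega$ and $0<r'\le r$ such that
$$\{x\in F:\|x-a'\|<3r'\}\subseteq\Omega\cap F'.$$
Suppose $\|x-a'\|<r'$ and $|q|^{1/2}<r'$. The points of $F$ that witness (P1) and (P2) at $x$ can be taken within $3r'$ of $a'$, so they lie in $F'$. Thus $a',r',S$ witness that $F'$ is a $B$-patch.

*Case 2: $\Omega\cap(U\cup V)$ is norm-dense in $\Omega$.* By (P1) and $b\notin S$, Lemma 4.1 applies at every $y\in F$ and $\varepsilon$ such that
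$$
\gamma(y)<\varepsilon,\qquad\|y-a\|+8\sqrt\varepsilon\le r. \tag{7}
$$
Put $Z=\{x\in\Omega:\gamma(x)=0\}$, and let $F'$ be the norm closure of $Z$. By (6), $F'\subseteq F\setminus(U\cup V)$. Applying Lemma 4.1 with $a$ and $\varepsilon_0$ gives $a'\in Z$ with $\|a'-a\|<r/2$.

We claim that $a'$, $r/4$ and $S'=S\cup S_1\cup\{b\}$ witness that $F'$ is a $(B\cup\{b\})$-patch. Both (P1) and (P2) are preserved under norm limits of the point $x$. So it suffices to check them for $x\in Z$ with $\|x-a'\|<r/4$. For such $x$ we have $\|x-a\|<3r/4$.

To check (P1), let $c\notin S'$ and $q\in D$ with $|q|^{1/2}<r/4$. By (P1) for $F$, there are $y_k\in F$ with $\|y_k-x-qe_{c|k}\|\to0$. In particular $\limsup\|y_k-a\|<r$. Since $c\notin S_1\cup\{b\}$, (2) shows that $y_k\to x$ in $\tau_{S_1\cup\{b\}}$. By (5), $\gamma(y_k)\to0$.

Hence (7) holds for $y_k$ and $\varepsilon_k=\gamma(y_k)+1/k$ when $k$ is large. Lemma 4.1 gives $z_k\in Z$ with $\|z_k-y_k\|<8\sqrt{\varepsilon_k}$. Therefore $\operatorname{dist}(x+qe_{c|k},F')\to0$.

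To check (P2), let $K\subseteq C\setminus(B\cup\{b\})$ be compact and nonempty. By (P2) for $F$, there are $y_k,y_k'\in F$ converging to $x$ in norm, with
$$\theta_k=\min_{c\in K}|\chi_c(y_k-y_k')|>0.$$
By (5), $\gamma(y_k)\to0$ and $\gamma(y_k')\to0$. For large $k$, apply Lemma 4.1 as before to $y_k$ and to $y_k'$, now with the set $K$ and $\theta=\theta_k/2$. We obtain $z_k,z_k'\in Z$ converging to $x$ in norm, with $\chi_c(z_k)\ne\chi_c(z_k')$ for all $c\in K$. ∎

**Corollary 4.3.** *If $Y\subseteq G$ meets every $B$-patch with $|B|\le n$, then $\operatorname{Ind}Y\ge n$.*

*Proof.* We show by induction on $j\le n$ that $\operatorname{Ind}(Y\cap F)\ge j$ for every $B$-patch $F$ with $|B|\le n-j$. For $j=0$ this is the hypothesis.

Assume the statement for $j$, and let $F$ be a $B$-patch with $|B|\le n-j-1$. Take $b,O_0,O_1$ from Proposition 4.2. Let $L$ be any partition in $Y\cap F$ between the traces of $\overline{O_0}$ and $\overline{O_1}$.

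By Lemma 2.1 there are disjoint open sets $U\supseteq O_0$ and $V\supseteq O_1$ in $G$ that cover $(Y\cap F)\setminus L$. By Proposition 4.2, $L\supseteq Y\cap F'$ for some $(B\cup\{b\})$-patch $F'$. So $\operatorname{Ind}L\ge j$, by (D2) and the induction hypothesis. Since $L$ was arbitrary, $\operatorname{Ind}(Y\cap F)\ge j+1$.

Finally, take $j=n$ and $F=G$. ∎

**Proof of Theorem A.** Corollary 4.3 applies to $Y=G$ for every $n$. With (D2) it gives $\operatorname{ind}G=\operatorname{Ind}G=\infty$. By (D1), $\dim G\ne0$, and so Proposition 3.1 gives $\dim G=1$. ∎

## 5. All possible values

Fix integers $1\le m\le n<\infty$, and put $E=G\times\mathbb T^{m-1}$. This is a precompact abelian cosmic group, and $\dim E\le m$ by (D5). We obtain $H$ as a subgroup of $E$, by a transfinite construction in the spirit of Anderson and Keisler [1].

Regard each $\chi_c$, $c\in C$, as a character of $E$. Let $\chi_2,\dots,\chi_m$ be the projections onto the circle factors, and put $\Lambda=C\sqcup\{2,\dots,m\}$. The topology of $E$ is generated by the $\chi_\lambda$, $\lambda\in\Lambda$, together with the finite-valued coordinates of $G$.

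Call a set $P\subseteq E$ *rich* if $|P|=\mathfrak c$ and $\chi_\lambda|_P$ has countable fibres for all but at most $n$ indices $\lambda\in\Lambda$. The remaining indices are *exceptional* for $P$.

**Lemma 5.1.** *For every nonempty family of at most $\mathfrak c$ rich sets, there is a subgroup $H\subseteq E$ that meets each of them and has $\operatorname{ind}H\le n$.*

*Proof.* List the family as $(P_\alpha)_{\alpha<\mathfrak c}$, allowing repetitions. List $\Lambda$ without repetition as $(\lambda_\alpha)_{\alpha<\mathfrak c}$, and write $\psi_\alpha=\chi_{\lambda_\alpha}$. We recursively choose countable dense sets $Q_\alpha\subseteq\mathbb T$ and points $x_\alpha\in P_\alpha$.

At stage $\alpha$, let $H_\alpha$ be the subgroup generated by $\{x_\beta:\beta<\alpha\}$. It has size at most $|\alpha|+\omega<\mathfrak c$. So we can choose $Q_\alpha$ disjoint from $\psi_\alpha(H_\alpha)$. Then choose $x_\alpha\in P_\alpha$ such that
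$$
\psi_\beta(h+kx_\alpha)\notin Q_\beta \tag{8}
$$
whenever $h\in H_\alpha$, $k\in\mathbb Z\setminus\{0\}$, $\beta\le\alpha$, and $\lambda_\beta$ is not exceptional for $P_\alpha$. This is possible because there are at most $|\alpha|+\omega$ such triples $(h,k,\beta)$, and each excludes only countably many points of $P_\alpha$.

Let $H=\bigcup_\alpha H_\alpha$. We claim that
$$
\text{each }h\in H\text{ satisfies }\psi_\beta(h)\in Q_\beta\text{ for at most }n\text{ ordinals }\beta. \tag{9}
$$
For $h=0$ there is no such $\beta$. For $h\ne0$, take $\alpha$ with $h\in H_{\alpha+1}\setminus H_\alpha$. The choice of $Q_\beta$ rules out every $\beta>\alpha$. Condition (8) rules out every $\beta\le\alpha$ for which $\lambda_\beta$ is not exceptional for $P_\alpha$. This proves (9).

Call a closed set *of type $j$* if it has the form
$$Y=\{h\in H:\psi_\beta(h)=q_\beta\text{ for all }\beta\in J\},\qquad |J|=j,\quad q_\beta\in Q_\beta.$$
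We show by downward induction on $j\le n+1$ that such sets have ind ≤ $n-j$. For $j=n+1$ they are empty, by (9).

Let $Y$ have type $j\le n$. It has a base of sets obtained by intersecting a clopen set with finitely many sets $Y\cap\psi_\beta^{-1}(I)$, where $\beta\notin J$ and $I$ is an open arc with endpoints in $Q_\beta$. The boundary in $Y$ of such a basic set lies in a finite union of sets of type $j+1$. By (D2), this boundary has ind ≤ $n-j-1$. This completes the induction.

Since $H$ has type $0$, we get $\operatorname{ind}H\le n$. ∎

**Lemma 5.2.** *Every $B$-patch $F$ contains a set $P$ of size $\mathfrak c$ on which $\chi_c$ is finite-to-one for every $c\in C\setminus B$.*

*Proof.* Write $C\setminus B$ as a union of nonempty compact sets $K_0\subseteq K_1\subseteq\cdots$. Let $a,r$ be as in the definition of a patch, and put $\Omega_\emptyset=\{x\in F:\|x-a\|<r\}$. We construct nonempty relatively norm-open sets $\Omega_u\subseteq F$, for $u\in2^{<\omega}$.

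Suppose $\Omega_u$ is given, with $u$ of length $k$. By (P2) there are $y,y'\in\Omega_u$ with $\min_{c\in K_k}|\chi_c(y-y')|>0$. Let $\Omega_{u0},\Omega_{u1}$ be small norm balls in $F$ about $y$ and $y'$. We take them of diameter less than $2^{-k}$, with norm closures inside $\Omega_u$, and, by (1), such that
$$\chi_c(\Omega_{u0})\cap\chi_c(\Omega_{u1})=\emptyset\qquad\text{for all }c\in K_k.$$

By completeness, each $v\in2^\omega$ determines a point $p_v\in\bigcap_k\Omega_{v|k}$, and these points are distinct. If $c\in K_k$, $v\ne v'$ and $v|k=v'|k$, then $\chi_c(p_v)\ne\chi_c(p_{v'})$. So $\chi_c$ is at most $2^k$-to-one on $P=\{p_v:v\in2^\omega\}$. ∎

For the rest of this section, fix $b\in C$. Also fix nonempty open arcs $I_0,I_1\subseteq\{t:|t|<1/8\}$ with disjoint closures. Let $G_b$ be the subgroup of elements of $G$ supported on $\{b|k:k\ge0\}$.

**Lemma 5.3.** *Let $F$ be a coset of $G_b$ in $G$. No clopen subset of $F$ contains $F\cap\chi_b^{-1}(I_0)$ and misses $\chi_b^{-1}(I_1)$.*

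*Proof.* Suppose there is one. Choose nonempty open arcs $I_i'$ with $\overline{I_i'}\subseteq I_i$. Lemma 2.1 gives disjoint open sets $U\supseteq\chi_b^{-1}(I_0')$ and $V\supseteq\chi_b^{-1}(I_1')$ in $G$ that cover $F$. Let $\gamma$ be their gap function.

The set $\chi_b(F)$ is dense in $\mathbb T$, so there is $x\in F$ with $|\chi_b(x)|<1/8$. Then $\gamma(x)<1/4$. The set $F$ is norm-closed and invariant under adding the elements $qe_{b|k}$. Lemma 4.1 therefore gives $z\in F$ with $\gamma(z)=0$. This contradicts (6). ∎

**Proof of Theorem B.** We apply Lemma 5.1 to two families of rich sets.

*The first family.* The product $\prod_sZ_s$ is a Cantor set, so there is a continuous injection $\varphi:G\to\mathbb T$. It need not be a homomorphism. The map
$$\iota(x)=(x,\varphi(x),\dots,\varphi(x))$$
is a topological embedding of $G$ in $E$. For each $B$ with $|B|\le n$ and each $B$-patch $F$, take $P\subseteq F$ from Lemma 5.2. Then $\iota(P)$ is rich.

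*The second family.* Write $\chi_1=\chi_b$. Consider any sequence of pairs $(U_i,V_i)$, $1\le i\le m$, of disjoint open subsets of $E$ such that
$$U_i\supseteq\chi_i^{-1}(I_0),\qquad V_i\supseteq\chi_i^{-1}(I_1).$$
We show that
$$
L=E\setminus\bigcup_{i=1}^m(U_i\cup V_i) \tag{10}
$$
contains a rich set.

By perfect normality there are continuous functions $g_i:E\to\mathbb R$ with $U_i=\{g_i<0\}$ and $V_i=\{g_i>0\}$. By Lemmas 5.3 and 2.2, for each $z\in G$ there is a point
$$w_z\in L\cap\big((z+G_b)\times\mathbb T^{m-1}\big).$$
Let $P$ be given by Lemma 5.2 for the $\emptyset$-patch $G$. If $c\in C\setminus\{b\}$, then $\chi_c(G_b)\subseteq D$, so $\chi_c(w_z)\in\chi_c(z)+D$. Hence the map $z\mapsto\chi_c(w_z)$ has countable fibres on $P$. It follows that $\{w_z:z\in P\}$ has size $\mathfrak c$ and that its exceptional indices are among $b,2,\dots,m$. Since $m\le n$, this subset of $L$ is rich.

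*The group.* A cosmic space has at most $\mathfrak c$ closed sets. This applies to $E$ and to $G$ with its norm topology, so both families have size at most $\mathfrak c$. Lemma 5.1 gives a subgroup $H\subseteq E$ that meets all their members and has $\operatorname{ind}H\le n$.

The set $\iota^{-1}(H)$ meets every $B$-patch with $|B|\le n$, and it is homeomorphic to a subspace of $H$. Corollary 4.3 and (D2) now give
$$\operatorname{ind}H=\operatorname{Ind}H=n.$$

By (D2), $\dim H\le\dim E\le m$. Suppose that $\dim H<m$. Apply (D4) to the traces on $H$ of the pairs $\chi_i^{-1}(\overline{I_0}),\chi_i^{-1}(\overline{I_1})$, obtaining $g:H\to\mathbb R^m\setminus\{0\}$. By Lemma 2.1, the sets $\{g_i<0\}$ and $\{g_i>0\}$ are contained in open sets $U_i$ and $V_i$ of the kind used in the second family. The corresponding set $L$ in (10) misses $H$, which contradicts the choice of $H$. Thus $\dim H=m$.

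*Infinite values.* For $m<\infty=n$, use $E$ itself. It has dim ≤ $m$, it contains a subgroup with dim = $m$, and it contains $G$. For $m=n=\infty$, use $\mathbb T^\omega$. ∎

## 6. σ-compact groups

In this section $\Gamma$ is a topological group, not necessarily abelian, with identity $e$. Let $\mathcal D$ be the set of continuous left-invariant pseudometrics on $\Gamma$. It is closed under addition. For $d\in\mathcal D$, the set $N_d=\{x:d(e,x)=0\}$ is a closed subgroup.

We use two classical facts.

- For every neighbourhood $V$ of $e$ there is $d\in\mathcal D$ with $\{x:d(e,x)<1\}\subseteq V$. This is the Birkhoff–Kakutani construction.
- A compact group $K$ with $\dim K<\infty$ has a closed totally disconnected normal subgroup with Lie quotient [15]. Since Lie groups have no small subgroups, $K$ has an identity neighbourhood that contains no nontrivial connected subgroup.

**Proposition 6.1.** *Suppose the covering dimensions of the compact subsets of $\Gamma$ have a finite upper bound. Then there is $d\in\mathcal D$ such that every continuum in $N_d$ is a single point.*

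*Proof.* Let $M_d$ be the union of all continua in $N_d$ that contain $e$. Products and inverses of continua are continua, so $M_d$ is a connected subgroup. By translation, it suffices to find $d$ with $M_d=\{e\}$.

We first show that some $M_d$ has compact closure. Suppose not. Put $P_0=\{e\}$ and $d_0=0$. We recursively construct points $h_j$, continua $C_j$, compact sets $P_j$, and pseudometrics $d_j\in\mathcal D$.

The set $P_{j-1}^{-1}P_{j-1}$ is compact, so we can choose
$$h_j\in M_{d_{j-1}}\setminus P_{j-1}^{-1}P_{j-1}.$$
Let $C_j\subseteq N_{d_{j-1}}$ be a continuum containing $e$ and $h_j$, and put $P_j=P_{j-1}C_j$. The compact set $P_{j-1}^{-1}P_{j-1}h_j$ does not contain $e$. Hence there is $d_j\in\mathcal D$ with $d_j\ge d_{j-1}$ and
$$
d_j(P_{j-1},P_{j-1}h_j)\ge1. \tag{11}
$$

Fix $k\ge1$. For $1\le j\le k$, define disjoint closed subsets of $P_k$ by
$$
A_j=\{x\in P_k:d_j(x,P_{j-1})=0\},\qquad B_j=\{x\in P_k:d_j(x,P_{j-1})\ge1\}.
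$$
Let $\mu:C_1\times\dots\times C_k\to P_k$ be the multiplication map. Since $C_{j+1},\dots,C_k\subseteq N_{d_j}$, left invariance gives
$$d_j(c_1\cdots c_k,\ c_1\cdots c_j)=0 .$$
So $\mu(c)\in A_j$ when $c_j=e$. By (11), $\mu(c)\in B_j$ when $c_j=h_j$.

If $\dim P_k<k$, then (D4) gives a map $g:P_k\to\mathbb R^k\setminus\{0\}$ for the pairs $(A_j,B_j)$, and $g\circ\mu$ contradicts Lemma 2.2. Thus $\dim P_k\ge k$ for every $k$. This contradicts the hypothesis.

So $K=\overline{M_d}$ is a compact group for some $d\in\mathcal D$, and $\dim K<\infty$. Choose a neighbourhood $V$ of $e$ in $\Gamma$ such that $V\cap K$ contains no nontrivial connected subgroup. Choose $d'\ge d$ in $\mathcal D$ with $N_{d'}\subseteq V$. Then $M_{d'}$ is a connected subgroup contained in $V\cap K$, so it is trivial. ∎

For compact spaces, the next lemma goes back to Pasynkov. We include the proof in the form we need.

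**Lemma 6.2.** *Let $X$ be σ-compact. Suppose there is a continuous map $f$ from $X$ to a metrizable space $Y$ such that every continuum in a fibre of $f$ is a single point. Then $\dim X=\operatorname{ind}X=\operatorname{Ind}X$.*

*Proof.* By (D1) it suffices to show that $\dim X\le n$ implies $\operatorname{Ind}X\le n$. We use induction on $n$, the case $n=-1$ being trivial.

Let $A,B\subseteq X$ be disjoint closed sets. Choose a continuous $u:X\to[0,1]$ that equals $0$ on $A$ and $1$ on $B$. By (D6), we can write $(f,u)=h\circ p$, where $p:X\to Z$ and $h:Z\to Y\times[0,1]$ are continuous, and $Z$ is metrizable with $\operatorname{Ind}Z\le n$.

Choose a partition $L$ in $Z$ between $h^{-1}(Y\times\{0\})$ and $h^{-1}(Y\times\{1\})$ with $\dim L\le n-1$. Then $p^{-1}(L)$ is a σ-compact partition in $X$ between $A$ and $B$.

Each fibre of $p$ lies in a fibre of $f$. So on every compact $K\subseteq p^{-1}(L)$, the map $p$ has totally disconnected fibres, and (D7) gives $\dim K\le n-1$. By (D3), $\dim p^{-1}(L)\le n-1$. The induction hypothesis now gives $\operatorname{Ind}p^{-1}(L)\le n-1$. ∎

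**Theorem 6.3.** *Suppose the covering dimensions of the compact subsets of a topological group $\Gamma$ have a finite upper bound. Then $\dim X=\operatorname{ind}X=\operatorname{Ind}X$ for every σ-compact subspace $X\subseteq\Gamma$.*

*Proof.* Take $d$ from Proposition 6.1. Let $f$ be the natural map from $\Gamma$ to the metric space associated with $(\Gamma,d)$. Its fibres are the left cosets of $N_d$, so every continuum in a fibre is a point. Apply Lemma 6.2 to $f|_X$. ∎

**Proof of Theorem C.** First let $\Gamma$ be σ-compact. If $\dim\Gamma=\infty$, all three dimensions are infinite by (D1). Otherwise every compact subset has covering dimension at most $\dim\Gamma$, and Theorem 6.3 applies with $X=\Gamma$.

In general, a σ-compact neighbourhood of $e$ generates an open σ-compact subgroup $\Gamma'$. The space $\Gamma$ is the topological sum of the cosets of $\Gamma'$. So each of the three dimensions of $\Gamma$ equals the corresponding dimension of $\Gamma'$. ∎
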